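\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.6cm,vmargin=2.6cm]{geometry}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ulam}{\underline{\lambda}}

\begin{document}
\title{Social Media and the Jury Theorem: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gradwohl, Heller and Hillman characterized when a social media platform can use private messages to make a majority of sincere voters choose its preferred alternative in every state. We give a short, self-contained proof of their characterization. Each message receives an index, and a one-line identity shows that the platform succeeds exactly when some favorable message has an index at least as high as some unfavorable one. The same identity shows that two messages suffice, yields their results on the direction of the platform's bias, and applies to any distribution of voters' accuracies.
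\end{abstract}

\section{Introduction}\label{sec:intro}

According to the jury theorem of \citet{condorcet}, a large majority vote among modestly informed individuals is almost sure to select the better of two alternatives. The theorem takes the voters' information as given. If some of that information is selected by a platform with a stake in the result, the conclusion can fail, even when voters understand how the selection is made.

\citet{ghh}, henceforth GHH, determined when it fails. Their voters hold private signals of low or high accuracy. The platform controls the election if both accuracies are at most $2/3$, and it is powerless if both exceed $\sqrt2/2$. In the remaining cases the answer depends on the share of low-accuracy voters, and the dependence need not be monotone.

Their proof has three stages. A splitting lemma and a minimal-counterexample argument reduce the platform's choice to signals with two messages. A rounding lemma then leaves six candidate signals. Finally, voting behavior and vote shares are worked out for each candidate, and the results are obtained from comparisons and limits of these shares.

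We show that messages can be evaluated \emph{one at a time}, without regard to the signal that contains them. An identity (Lemma~\ref{lem:index}) turns the problem into a comparison of two values of an explicit function of one variable. It makes the splitting argument and the table of vote shares unnecessary. The dependence on the composition of the electorate then follows from one dichotomy (Lemma~\ref{lem:two}), which also underlies the results on bias.

We start with an example. Section~\ref{sec:lit} describes earlier work, and Section~\ref{sec:model} sets out the model. Section~\ref{sec:results} contains the results and their proofs, Section~\ref{sec:ext} treats general distributions of accuracies, and Section~\ref{sec:conc} concludes.

\subsection{Illustrative Example}

Let every voter have accuracy $70\%$, and let the platform favor $A$. Its difficulty is to win when $B$ is better. Call the probability of a message when $A$ is better, minus its probability when $B$ is better, the \emph{surplus} of the message. Surpluses sum to zero. Hence a message that favors $A$ must be paid for by messages that favor $B$.

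\paragraph{What a favorable message earns}
Consider a message sent 7 times when $A$ is better for every 3 times when $B$ is better. It is just strong enough to make all of its recipients vote for $A$. It uses 4 units of surplus and earns 3 net votes when $B$ is better, a rate of $0.75$.

\paragraph{What an unfavorable message costs}
A message sent only when $B$ is better supplies one unit of surplus for each vote it loses, a rate of $1$. This is too expensive. Consider instead a message sent 3 times when $A$ is better for every 7 times when $B$ is better. It changes nobody's vote, so when $B$ is better its recipients split 30--70. It supplies 4 units and loses $7\times0.4=2.8$ net votes, a rate of $0.7$. Since $0.7<0.75$, this message and the favorable one together win the election.

\subsection{The General Argument}

The rates in the example are values of an index $R$, which is defined for any electorate. We use it to prove the main characterization of GHH (Proposition~\ref{prop:main}), together with their results on partially uninformed populations (Proposition~\ref{prop:partial}), on bias (Proposition~\ref{prop:bias}) and on continuous accuracies (Proposition~\ref{prop:cont}). The propositions carry the same numbers as in GHH. No outside result is needed for the proofs.

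\section{Related Literature}\label{sec:lit}

The model, the thresholds and the statements that we reprove are due to GHH. A journal version appeared as \citet{ghh25}; our numbering and comparisons refer to the 2022 preprint, and we have not checked them against the journal text. The five posteriors in our criterion \eqref{eq:five} are those from which GHH build their six signals. The vote count that ends the proof of Proposition~\ref{prop:bias}(1) is adapted from theirs.

Describing a signal by its posteriors, and optimizing by concavification, go back to \citet{am} and \citet{kg}. Our index is a slope in that construction. If the vote margin is plotted against the likelihood ratio of a message, then $R$ is the slope of the chord from the point $(1,0)$. Lemma~\ref{lem:index} is thus an elementary two-state form of the supporting-hyperplane duality developed in general by \citet{dk}. Ranking outcomes by benefit per unit of a constrained resource is also the idea of \citet{np}.

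Reweighting payoffs by a likelihood ratio is familiar from \citet{ac}, who study persuasion with heterogeneous priors. \citet{gm} use that approach to summarize a heterogeneous population by a function of one variable, in a model of public persuasion. We claim no novelty for these general tools. Our contribution is to observe that, for winning a majority, they separate the choice of the two messages, and to derive the results of GHH from this separation.

\section{Model}\label{sec:model}

A continuum of voters chooses between $A$ and $B$ by majority. The states $\theta_A$ and $\theta_B$, in which $A$ and $B$ are respectively better, have equal prior probability. A voter of accuracy $q$ privately observes $a$ or $b$, where $\mathrm P[a|\theta_A]=\mathrm P[b|\theta_B]=q$. A share $\lambda\in[0,1]$ of voters has accuracy $q_\ell$ and the others have accuracy $q_h$, with $\frac12\le q_\ell<q_h\le1$. Homogeneous populations correspond to $\lambda=0$.

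A designer commits to a \emph{signal}: two distributions $P_A,P_B$ over messages, one for each state. Each voter receives her own draw, and all observations are independent given the state. We take the set of messages to be finite; Appendix~\ref{app} removes this restriction. Each voter votes for the alternative that she considers more likely to be better. Ties, both in beliefs and in the election, go to $A$.

As in GHH, a signal is \emph{optimal} if it elects $A$ in both states, and the election is \emph{manipulable} if an optimal signal exists. Any observation that leads to a vote for $A$ is at least as likely in $\theta_A$ as in $\theta_B$. So $A$ does at least as well in $\theta_A$, and a signal is optimal iff it elects $A$ in $\theta_B$. \emph{All vote counts below refer to state $\theta_B$.}

We assume throughout that $B$ wins in $\theta_B$ when the designer is silent. This is automatic if $q_\ell>\frac12$. If $q_\ell=\frac12$, it means that $(1-\lambda)q_h>\frac12$.

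The \emph{posterior} of a message $m$ is $p_m=P_A(m)/(P_A(m)+P_B(m))$. An informative binary signal has messages $\fa$ and $\fb$ with posteriors $\alpha>\frac12>\beta$, and we denote it by $(\alpha,\beta)$. Each such pair in $[0,1]^2$ arises from exactly one binary signal. Indeed, posteriors average to $\frac12$, so $\fa$ has unconditional probability $\pi=(\frac12-\beta)/(\alpha-\beta)$, and then $P_A(\fa)=2\alpha\pi$ and $P_B(\fa)=2(1-\alpha)\pi$. The \emph{bias} of a binary signal is
\begin{equation}\label{eq:bias}
P_B(\fa)-P_A(\fb)=2\pi-1=\frac{1-\alpha-\beta}{\alpha-\beta}.
\end{equation}
Statements about bias concern binary signals.

\section{Results}\label{sec:results}

\subsection{Preliminaries}

Consider the voters of accuracy $q$ who receive a message with posterior $p$. By Bayes' rule, those who saw $a$ (a share $1-q$) vote for $A$ iff $p\ge1-q$, and those who saw $b$ vote for $A$ iff $p\ge q$. Their \emph{margin}, the share voting for $A$ minus the share voting for $B$, is therefore
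\[
M_q(p)=\begin{cases}-1&\text{if }p<1-q,\\ 1-2q&\text{if }1-q\le p<q,\\ 1&\text{if }p\ge q.\end{cases}
\]
Let $M=\lambda M_{q_\ell}+(1-\lambda)M_{q_h}$. This is a nondecreasing step function, and our standing assumption says that $M(\frac12)<0$. A signal is optimal iff its total margin $W=\sum_mP_B(m)M(p_m)$ is nonnegative. For $p\ne\frac12$, define the \emph{index}
\[
R(p)=c(p)M(p),\qquad\text{where}\quad c(p)=\frac{1-p}{2p-1}.
\]

\begin{lemma}\label{lem:index}
The signal $(\alpha,\beta)$ is optimal iff $R(\alpha)\ge R(\beta)$. If any signal is optimal, then so is some binary signal.
\end{lemma}

\begin{proof}
Let $d_m=P_A(m)-P_B(m)$. These numbers sum to zero, and $d_m$ has the sign of $p_m-\frac12$. If $p_m\ne\frac12$, then $P_B(m)=c(p_m)d_m$. Hence
\begin{equation}\label{eq:identity}
W=\sum_{p_m\ne1/2}d_mR(p_m)+M(\tfrac12)\sum_{p_m=1/2}P_B(m).
\end{equation}
For $(\alpha,\beta)$ this reads $W=d_\fa\,(R(\alpha)-R(\beta))$, which proves the first claim.

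Now take any signal with $W\ge0$. Since $M(\frac12)<0$, the first sum in \eqref{eq:identity} is nonempty and nonnegative. Its positive and negative weights have equal totals in absolute value. So some posterior $\alpha>\frac12$ and some posterior $\beta<\frac12$ satisfy $R(\alpha)\ge R(\beta)$.
\end{proof}

The function $c$ is decreasing on each side of $\frac12$. It is negative below $\frac12$ and nonnegative above. This determines the shape of the index.

\begin{fact}\label{fact}
Below $\frac12$, $R$ is positive and increases along each step of $M$. Above $\frac12$, $R$ decreases along each step on which $M>0$, and is nonpositive on the other steps.
\end{fact}

Substitution gives
\begin{equation}\label{eq:three}
R(0)=1,\qquad R(q_h)=\frac{1-q_h}{2q_h-1},\qquad R(1-q_h)=q_h+\frac{2\lambda q_h(1-q_h)}{2q_h-1}.
\end{equation}
Define
\[
\ulam(q)=\frac{\frac12-q^2}{q(1-q)}=1+\frac1{2q}-\frac1{2(1-q)},\qquad\ulam(1)=-\infty.
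\]
This function is decreasing, with $\ulam(\frac23)=\frac14$ and $\ulam(\frac{\sqrt2}2)=0$.

\begin{lemma}\label{lem:two}~
\begin{enumerate}
\item The signal $(q_h,0)$ is optimal iff $q_h\le\frac23$. The signal $(q_h,1-q_h)$ is optimal iff $\lambda\le\ulam(q_h)$.
\item If neither of these is optimal, then every optimal $(\alpha,\beta)$ has $\alpha<q_h$ or $\beta\ge1-q_\ell$.
\item If $(1-\lambda)q_h>\frac12$, then every optimal $(\alpha,\beta)$ has $\alpha\ge q_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is Lemma~\ref{lem:index} applied to \eqref{eq:three}. For part 2, if $\alpha\ge q_h$ and $\beta<1-q_\ell$, then Fact~\ref{fact} gives
\[
R(\alpha)\le R(q_h)<\min\{R(0),R(1-q_h)\}\le R(\beta).
\]
For part 3, the high-accuracy voters who saw $b$ form a strict majority, and they all vote for $B$ if $\alpha<q_h$.
\end{proof}

\subsection{Partially Uninformed Populations ($q_\ell=\frac12$)}

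For $\lambda<1$, let $\overline q(\lambda)$ be the positive root of $(1-\lambda)q^2+\lambda q=\frac12$. Then $q_h\le\overline q(\lambda)$ iff $\lambda\le\ulam(q_h)$.

\begin{proposition}\label{prop:partial}
Let $q_\ell=\frac12$ and $(1-\lambda)q_h>\frac12$.
\begin{enumerate}
\item For $q_h>\overline q(\lambda)$, the election is not manipulable.
\item For $q_h\le\overline q(\lambda)$, the unbiased signal $(q_h,1-q_h)$ is optimal.
\item For $\frac23<q_h\le\overline q(\lambda)$, no optimal signal has positive bias.
\end{enumerate}
\end{proposition}

\begin{proof}
Part 2 is in Lemma~\ref{lem:two}(1). By Lemma~\ref{lem:two}(3), any optimal $(\alpha,\beta)$ has $\alpha\ge q_h$.

In part 1 we have $\lambda>\ulam(q_h)$. We also have $q_h>\frac23$, since otherwise $\lambda>\frac14$ and $(1-\lambda)q_h<\frac12$. Lemma~\ref{lem:two}(2) then requires $\beta\ge1-q_\ell=\frac12$, which is impossible.

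In part 3, $\beta<1-q_h$ would give $R(\beta)\ge R(0)>R(q_h)\ge R(\alpha)$. So $\alpha+\beta\ge1$, and \eqref{eq:bias} applies.
\end{proof}

Setting $\lambda=0$ gives the homogeneous case.

\begin{corollary}
If all voters have accuracy $q>\frac12$, the election is manipulable iff $q\le\frac{\sqrt2}2$, and then $(q,1-q)$ is optimal. If $q>\frac23$, no optimal signal has positive bias.
\end{corollary}

\subsection{General Binary Signals ($\frac12<q_\ell<q_h$)}

By Lemma~\ref{lem:index} and Fact~\ref{fact}, the election is manipulable iff
\begin{equation}\label{eq:five}
\max\{R(q_\ell),R(q_h)\}\ \ge\ \min\{R(0),R(1-q_h),R(1-q_\ell)\}.
\end{equation}
Both sides are continuous in $\lambda$, so the set of $\lambda$ at which the election is manipulable is closed. We can now prove the main result.

\begin{proposition}\label{prop:main}~
\begin{enumerate}
\item For $q_\ell>\frac{\sqrt2}2$, the election is not manipulable at any $\lambda$.
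\item For $q_\ell<\frac{\sqrt2}2<q_h$, there is $\lambda^*<1$ such that it is manipulable iff $\lambda\ge\lambda^*$.
\item For $\frac23<q_h\le\frac{\sqrt2}2$, there is $\lambda^*<1$ such that it is manipulable iff $\lambda\le\ulam(q_h)$ or $\lambda\ge\lambda^*$.
\item For $q_h\le\frac23$, it is manipulable at every $\lambda$.
\end{enumerate}
\end{proposition}

The idea behind parts 2 and 3 is that, once $\lambda$ exceeds $\ulam(q_h)$, a winning signal does at least as well among low-accuracy voters as among high-accuracy voters. Adding low-accuracy voters therefore cannot spoil it.

\begin{proof}
Part 4 is in Lemma~\ref{lem:two}(1). For part 1, let $q>\frac{\sqrt2}2$ and $\alpha>\frac12>\beta$. Then
\begin{equation}\label{eq:sep}
c(\alpha)M_q(\alpha)\le c(q)<q\le c(\beta)M_q(\beta).
\end{equation}
The outer inequalities are Fact~\ref{fact} for a population of accuracy $q$, whose indices at $q$, $0$ and $1-q$ are $c(q)$, $1$ and $q$. The middle inequality is $2q^2>1$. Averaging \eqref{eq:sep} over the electorate gives $R(\alpha)<R(\beta)$.

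We prove parts 2 and 3 together, noting that $\ulam(q_h)<0$ in part 2. In both, $q_h>\frac23$ and $q_\ell<\frac{\sqrt2}2$. Lemma~\ref{lem:two}(1) covers $\lambda\le\ulam(q_h)$. Suppose that $(\alpha,\beta)$ is optimal at some $\lambda>\ulam(q_h)$, and write its margin as $W=\lambda W_\ell+(1-\lambda)W_h$, where $W_\ell$ and $W_h$ are the margins within the two groups. Lemma~\ref{lem:two}(2) leaves two possibilities.
\begin{itemize}
\item If $\alpha<q_h$, then $W_h<0\le W$, so $W_\ell>W_h$.
\item If $\beta\ge1-q_\ell$, then $W_\ell\ge W_h$, because $M_{q_\ell}\ge M_{q_h}$ on $[1-q_\ell,1]$.
\end{itemize}
Either way, the signal remains optimal at every larger $\lambda$.

Finally, at $\lambda=1$ we have $R(q_\ell)=c(q_\ell)>q_\ell=R(1-q_\ell)$, so the election is manipulable for all $\lambda$ near $1$. Take $\lambda^*$ to be the infimum of the shares above $\ulam(q_h)$ at which it is manipulable. By closedness it is manipulable at $\lambda^*$ as well.
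\end{proof}

The two indices in \eqref{eq:five} that we have not yet written out are
\begin{equation}\label{eq:low}
R(q_\ell)=\frac{(1-q_\ell)\bigl(1-2(1-\lambda)q_h\bigr)}{2q_\ell-1},\qquad
R(1-q_\ell)=\frac{q_\ell(2\mu-1)}{2q_\ell-1},
\end{equation}
where $\mu=\lambda q_\ell+(1-\lambda)q_h$ is the average accuracy. For example, if $q_\ell=0.6$ and $q_h=0.7$, then \eqref{eq:five} becomes
\[
\max\{2.8\lambda-0.8,\ 0.75\}\ge\min\{1,\ 0.7+1.05\lambda,\ 1.2-0.6\lambda\}.
\]
This holds iff $\lambda\le\frac1{21}$ or $\lambda\ge\frac{10}{17}$, which exhibits the non-monotonicity in part 3.

The same tools show that either direction of bias can be forced on the designer.

\begin{proposition}\label{prop:bias}~
\begin{enumerate}
\item Fix $q_h>\frac23$. For all $q_\ell$ close enough to $\frac12$, there is a nonempty open interval of $\lambda$ in $(0,1)$ on which optimal signals exist and all have positive bias.
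\item Fix $q_h\in(\frac23,\frac{\sqrt2}2)$. For all $q_\ell$ close enough to $q_h$, there is such an interval on which optimal signals exist and all have negative bias.
\end{enumerate}
\end{proposition}

\begin{proof}~
\begin{enumerate}
\item Choose a short closed interval $J\subset(\frac14,1)$, slightly to the right of $1-\frac1{2q_h}$, on which
\[
(1-\lambda)q_h<\tfrac12<(1-\lambda)q_h+\tfrac\lambda4.
\]
As $q_\ell\downarrow\frac12$, both indices in \eqref{eq:low} tend to $+\infty$ uniformly on $J$. Take $q_\ell$ so close to $\frac12$ that both exceed $1$ on $J$, and let $\lambda\in J$. Then $(q_\ell,0)$ is optimal.

Let $(\alpha,\beta)$ be any optimal signal. If $\alpha\ge q_h$, then Lemma~\ref{lem:two}(2) gives $\beta\ge1-q_\ell$, whence $R(\beta)>1>R(\alpha)$, a contradiction. So $\alpha<q_h$, and all high-accuracy voters who saw $b$ vote for $B$. If the bias were nonpositive, then $P_B(\fb)>P_A(\fb)\ge P_B(\fa)$, so $P_B(\fb)>\frac12$. The low-accuracy voters who saw $b$ and $\fb$ would then add more than $\frac\lambda4$ to the vote for $B$, and $B$ would win.

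\item Let $\lambda\in(\ulam(q_h),\frac14)$, a nonempty interval in $(0,1)$. Then $(1-\lambda)q_h>\frac12$. By Lemma~\ref{lem:two}, every optimal signal has $\alpha\ge q_h$ and $\beta\ge1-q_\ell$, so $\alpha+\beta>1$ and its bias is negative. As $q_\ell\uparrow q_h$, \eqref{eq:low} gives $R(1-q_\ell)\to q_h<R(q_h)$, uniformly in $\lambda$. Hence $(q_h,1-q_\ell)$ is optimal for $q_\ell$ close enough to $q_h$.\qedhere
\end{enumerate}
\end{proof}

\section{Extensions}\label{sec:ext}

Lemma~\ref{lem:index} used nothing about the electorate except $M(\frac12)<0$. It therefore holds for any distribution of accuracies with this property, once $M$ is defined as the average of $M_q$. For continuous accuracies, GHH give one sufficient condition for manipulability and one for its failure. The index gives an exact criterion, and both conditions follow.

\begin{proposition}\label{prop:cont}
Let accuracies have density $f$ on $[\frac12,1]$. The election is manipulable iff there are $0\le\beta<\frac12<\alpha\le1$ with
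\[
\frac{1-\alpha}{2\alpha-1}\left(1-2\int_\alpha^1qf(q)\,dq\right)\ge
\frac{1-\beta}{1-2\beta}\left(1-2\int_{1-\beta}^1(1-q)f(q)\,dq\right).
\]
In particular, it is not manipulable if $f$ is supported in $[\frac{\sqrt2}2,1]$, and it is manipulable if $f$ is supported in $[\frac12,\frac23]$.
\end{proposition}

\begin{proof}
Almost every accuracy exceeds $\frac12$, so $M(\frac12)<0$. The displayed inequality is $R(\alpha)\ge R(\beta)$. In the first special case \eqref{eq:sep} holds for almost every voter, and averaging gives $R(\alpha)<R(\beta)$. In the second, $R(\frac23)=1=R(0)$.
\end{proof}

\section{Conclusion}\label{sec:conc}

A platform that wants a majority in the unfavorable state has one constraint: the surpluses of its messages must sum to zero. It wins exactly when some favorable message earns votes, per unit of surplus, at least as fast as some unfavorable message loses them. The thresholds $2/3$, $\sqrt2/2$ and $\ulam(q_h)$ of GHH are the points at which two such rates are equal.

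\appendix
\section{Appendix: Arbitrary Message Spaces}\label{app}

Let $P_A$ and $P_B$ be probability measures on any measurable space, and let $p=dP_A/d(P_A+P_B)$ and $\nu=P_A-P_B$. On $\{p\ne\frac12\}$ we have $dP_B=c(p)\,d\nu$. Since $|M|\le1$, the function $R(p)$ is $|\nu|$-integrable there, and \eqref{eq:identity} becomes
\[
W=\int_{\{p>1/2\}}R(p)\,d|\nu|-\int_{\{p<1/2\}}R(p)\,d|\nu|+M(\tfrac12)\,P_B(p=\tfrac12).
\]
The two domains of integration have the same $|\nu|$-mass. If $W\ge0$, this mass is positive, since otherwise $W=M(\frac12)<0$. Moreover, the average of $R$ over the first domain is at least its average over the second. So $R(\alpha)\ge R(\beta)$ for some $\alpha>\frac12>\beta$, and the binary signal $(\alpha,\beta)$ is optimal.

\begin{thebibliography}{9}

\bibitem[Alonso and C\^amara(2016)]{ac}
\textsc{Alonso, R.} and \textsc{C\^amara, O.} (2016).
Bayesian persuasion with heterogeneous priors.
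\textit{Journal of Economic Theory}, \textbf{165} 672--706.

\bibitem[Aumann and Maschler(1995)]{am}
\textsc{Aumann, R.~J.} and \textsc{Maschler, M.} (1995).
\textit{Repeated Games with Incomplete Information}. MIT Press.

\bibitem[Condorcet(1785)]{condorcet}
\textsc{Condorcet, N. de} (1785).
\textit{Essai sur l'application de l'analyse \`a la probabilit\'e des d\'ecisions rendues \`a la pluralit\'e des voix}. Paris.

\bibitem[Dworczak and Kolotilin(2019)]{dk}
\textsc{Dworczak, P.} and \textsc{Kolotilin, A.} (2019).
The persuasion duality. arXiv:1910.11392.

\bibitem[Gitmez and Molavi(2022)]{gm}
\textsc{Gitmez, A.~A.} and \textsc{Molavi, P.} (2022).
Informational autocrats, diverse societies. arXiv:2203.12698.

\bibitem[Gradwohl, Heller and Hillman(2022)]{ghh}
\textsc{Gradwohl, R.}, \textsc{Heller, Y.} and \textsc{Hillman, A.} (2022).
Social media and democracy. arXiv:2206.14430.

\bibitem[Gradwohl, Heller and Hillman(2025)]{ghh25}
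\textsc{Gradwohl, R.}, \textsc{Heller, Y.} and \textsc{Hillman, A.} (2025).
How social media can undermine democracy.
\textit{European Journal of Political Economy}, \textbf{86} 102634.

\bibitem[Kamenica and Gentzkow(2011)]{kg}
\textsc{Kamenica, E.} and \textsc{Gentzkow, M.} (2011).
Bayesian persuasion.
\textit{American Economic Review}, \textbf{101} 2590--2615.

\bibitem[Neyman and Pearson(1933)]{np}
\textsc{Neyman, J.} and \textsc{Pearson, E.~S.} (1933).
On the problem of the most efficient tests of statistical hypotheses.
\textit{Philosophical Transactions of the Royal Society A}, \textbf{231} 289--337.

\end{thebibliography}

\end{document}
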